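\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Persistence and Reputation\\ in a Model of Hidden States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A central bank would like to be known for easing only when the economy is weak, and an adviser for recommending only sound projects. Their audiences see a record of decisions, but rarely the circumstances behind them. \citet{LW} showed that a patient player can still build a reputation for such conditional behavior, provided that the behavior is the unique solution of an optimal transport problem. In their theorem the circumstances are drawn afresh in every period. \citet{Pei} studied the opposite case, in which they never change. Yet most economic conditions are persistent without being permanent, and to our knowledge the question of when a reputation secures the commitment payoff in that case has remained open. We take up this question for an arbitrary finite, irreducible and aperiodic Markov chain of private states.

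The Luo--Wolitzky condition turns out to be insufficient, for two separate reasons. The first concerns \emph{incentives}. Today's action moves the opponents' forecast of tomorrow's state, so a misleading action can pay later. The second concerns \emph{beliefs}, and is less expected. The rational player may take only the actions that the commitment type would take in the same state, and generate exactly the same distribution of future records, while the opponents remain forever at different beliefs about the state. We give a three-state example in which this lowers her limiting payoff from one to zero.

The main results are Theorems \ref{thm:main} and \ref{thm:sharp}. The first says that the problem of beliefs affects only \emph{finitely many} strategies. Outside a finite set, which depends neither on payoffs nor on the prior, a commitment type that is statistically distinguishable and satisfies a dynamic version of the transport condition secures its commitment payoff in every Nash equilibrium. The second identifies, up to a boundary case, the payoffs for which the problem of incentives disappears under \emph{every} chain: the potential of the transport problem must not depend on the opponent's action.

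It follows that in signaling games with separable payoffs, the static condition of Luo and Wolitzky works at any degree of persistence, apart from the finitely many exceptions. We also obtain a reputational foundation for dynamic persuasion when past states are never revealed.

\subsection{Literature review}

We model reputation by commitment types, following \citet{KW} and \citet{MR}. The payoff bounds of \citet{FL89,FL92} and \citet{Gossner} rest on the fact that opponents learn to predict public signals. Our Lemma \ref{lem:overlap} is a variant of that argument, written with the Hellinger affinity used by \citet{Kakutani}. Predicting signals is not enough here, because signals do not reveal how actions depend on states.

The closest paper is \citet{LW}. We owe to it the notion of a confound-defeating strategy and the plan of using the rational type's own incentives to rule out observationally equivalent behavior. With independent states, all types share the same distribution of the current state, so the comparison can be made one period at a time. With persistent states that distribution depends on the type and on the history, and controlling it is our main task.\footnote{As we recall it, an informal note by K.~Mathewson, circulated online in 2026, approaches the Markov case by enlarging the state to consecutive pairs, and observes that the commitment payoff must be evaluated at the opponents' filtered beliefs. We were unable to consult that note and use none of its claims.}

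\citet{Pei} obtains a commitment payoff theorem for a permanent state, under supermodularity, binary actions for the opponent and a condition on the prior. Our chain mixes, so his case is not included in ours. In return we need none of these three restrictions.

\citet{RSV13} and \citet{Jain} study cheap talk about a Markov state without commitment types, and describe payoffs attainable in \emph{some} equilibrium. We borrow from the former the idea of deviating undetectably by reporting a fictitious state process. Our bounds hold in \emph{every} equilibrium. The dynamic transport condition is a long-run form of causal optimal transport \citep{Lassalle,BBLZ}, and our use of potentials and cycles follows \citet{Rochet}.

Finally, \citet{Ely} and \citet{RSV17} study persuasion about a Markov state by a sender who can commit. Section \ref{sec:persuasion} replaces commitment by reputation and a small lying cost, as \citet{LW} did for a class of static mechanisms.

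\medskip

Section \ref{sec:model} sets up the game, and Section \ref{sec:bench} presents three benchmarks. The two theorems are in Section \ref{sec:main}. Section \ref{sec:ext} contains extensions and discusses the assumptions, and Section \ref{sec:concl} concludes. Proofs are collected in the Appendix.

\section{The model}\label{sec:model}

\subsection{Agents}

A long-run player with discount factor $\delta<1$ meets a new short-run opponent at each date $t=0,1,\ldots$. She chooses $a_t\in A$ and he chooses $b_t\in B$. Their stage payoffs are $u(\theta_t,a_t,b_t)$ and $v(\theta_t,a_t,b_t)$, where $\theta_t\in\Theta$ is the state. All these sets are finite, and $|\Theta|\ge2$. She maximizes $(1-\delta)\E\sum_t\delta^tu(\theta_t,a_t,b_t)$.

We write $\|\cdot\|$ for the $\ell^1$ norm and $\bar u=\max|u|$. For an array $\gamma$ on $\Theta\times A$ and $\beta\in\Delta(B)$, we write $\gamma\cdot u_\beta=\sum\gamma(\theta,a)\beta(b)u(\theta,a,b)$. The sums of $\gamma$ over actions and over states are its \emph{state marginal} and \emph{action marginal}.

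\subsection{States}

The state follows an irreducible, aperiodic Markov chain with matrix $P$, started at its stationary distribution $p$. We measure persistence by the Dobrushin coefficient
\[
\tau(P)=\tfrac12\max_{\theta,\theta'}\|P(\theta,\cdot)-P(\theta',\cdot)\|.
\]
Recall that $\|xP\|\le\tau(P)\|x\|$ whenever the entries of $x$ sum to zero.

\subsection{Timing}

In period $t$ the long-run player privately observes $\theta_t$, and the two players move simultaneously. A signal $y_t\in Y$ is drawn from $\rho(\cdot|a_t)$, where the vectors $\rho(\cdot|a)$, $a\in A$, are linearly independent. A further signal $z_t$ is drawn from a distribution that depends only on $(y_t,b_t)$. Both take finitely many values. The outcome $o_t=(y_t,z_t)$ becomes public, and each opponent observes only the history $h$ of past outcomes. Sequential games are covered by letting $b_t$ be a plan of responses.

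\subsection{Reputation}

A \emph{strategy} $s:\Theta\to\Delta(A)$ has \emph{support} $\Gamma=\{(\theta,a):s(a|\theta)>0\}$. For $\pi\in\Delta(\Theta)$, let $(\pi\otimes s)(\theta,a)=\pi(\theta)s(a|\theta)$. The long-run player is either rational or one of countably many commitment types, each of which plays a fixed strategy in every period. Her type is independent of the states, and the prior $\mu$ gives every type positive probability. Let $\underline U(\delta)$ be the infimum of the rational type's Nash equilibrium payoffs.

For an array $g$ on $\Theta\times A$, put
\[
N_yg=\sum_{\theta,a}g(\theta,a)\rho(y|a)P(\theta,\cdot),\qquad T_y\pi=N_y(\pi\otimes s).
\]
For a word $w=y_1\ldots y_n$ let $T_w=T_{y_n}\circ\cdots\circ T_{y_1}$. Type $s$ generates $w$ with probability $Q_s(w)=\|T_wp\|$. We call $s$ \emph{distinguishable} if $Q_{s'}\ne Q_s$ for every other commitment type $s'$.

If the type is known to be $s$, the opponents' belief moves from $\pi$ to $T_y\pi/\|T_y\pi\|$ with probability $\|T_y\pi\|$. This is the \emph{filter} of \citet{Blackwell}. Let $\underline u(\gamma)$ be the minimum of $\gamma\cdot u_b$ over the opponent's best replies $b$ to $\gamma$. The \emph{commitment payoff} is
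\[
V(s)=\inf\Big\{\int\underline u(\pi\otimes s)\,d\lambda(\pi):\ \lambda\text{ is an invariant distribution of the filter}\Big\}.\footnotemark
\]
\footnotetext{There can be several invariant distributions when $P$ has zero entries \citep{Kaijser}. Our proofs do not need uniqueness. With independent states, $V(s)=\underline u(p\otimes s)$.}%
We say that $s$ is \emph{secured} if $\liminf_{\delta\to1}\underline U(\delta)\ge V(s)$.

Lastly, let $\cB$ be the set of $\beta\in\Delta(B)$ with the following property. For some $\nu,\pi\in\Delta(\Theta)$, $\beta$ is a best reply to a distribution on $\Theta\times A$ with state marginal $\nu P$ and with the action marginal of $(\pi P)\otimes s$. This set is nonempty and compact. With independent states it is the set of $0$-confirmed best responses of \citet{FL92}.

\subsection{An example}\label{sec:example}

We will return several times to the following game. Let $\Theta=\{1,2,3\}$, $A=\{0,1\}$, $B=\{-1,0,1\}$ and $y=a$, with
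\[
P=\begin{pmatrix}1/2&1/3&1/6\\0&1/3&2/3\\1/2&1/3&1/6\end{pmatrix}.
\]
The stationary distribution is uniform. The only commitment type $s$ plays $0$ in state 1, plays $1$ in state 3, and tosses a fair coin in state 2. With $\Gamma$ its support, the payoffs are
\[
u=\one\{b=0\}-\one\{(\theta,a)\notin\Gamma\},\qquad v=b\big(\one\{\theta=1\}-\one\{\theta=3\}\big)-|b|/20.
\]
Thus the opponent can pay a fee to bet on the state, and the long-run player wants him to abstain.

\section{Benchmark cases}\label{sec:bench}

We first recall the result for independent states, and then isolate the two ways in which persistence can overturn it.

\subsection{Independent states}

The \emph{static condition} requires that, for every $\beta\in\cB$, the distribution $p\otimes s$ be the unique maximizer of $\gamma\cdot u_\beta$ among distributions $\gamma$ with the same two marginals. Specialized to our setting, the main theorem of \citet{LW} says that if all rows of $P$ equal $p$, then every distinguishable commitment type satisfying the static condition is secured. The condition holds when $u$ is strictly supermodular in $(\theta,a)$ and $s$ is \emph{monotone}, meaning that $(\theta,a),(\theta',a')\in\Gamma$ and $\theta<\theta'$ imply $a\le a'$. Both games below have these properties.

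\subsection{Persistence and incentives}

\begin{proposition}\label{prop:incentives}
Let $\Theta=A=B=\{0,1\}$ and $y=a$, and let the state repeat with probability $q\in(1/2,1)$. Let $v=\one\{b=\theta\}$ and $u=\one\{b=\theta\}-c\one\{a\ne\theta\}$, where $0<c<2q-1$. Suppose the only commitment type $s$ plays $a=\theta$, and $\mu(s)<1/2$. Then $V(s)=q$, but there are equilibria whose payoffs tend to $q-c$ as $\delta\to1$.
\end{proposition}
\begin{proof}See \ref{app:examples}.\end{proof}

The rational type always lies, and the opponents invert her reports. Her record looks like that of the truthful type. She keeps lying because a true report would mislead tomorrow's opponent.

\subsection{Persistence and beliefs}

\begin{proposition}\label{prop:beliefs}
In the game of Section \ref{sec:example}, $V(s)=1$. If $\mu(s)\le1/2$, then for every $\delta$ there is an equilibrium in which the rational type never leaves $\Gamma$ and obtains $1-\delta$.
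\end{proposition}
\begin{proof}See \ref{app:examples}.\end{proof}

The commitment type's actions are fair coin tosses, and her record says nothing about the current state. From date 1 on, the rational type's actions are fair coin tosses too. But she adjusts her mixing in state 2 so that the \emph{parity} of her record predicts the state. The opponents therefore bet forever.

\section{Persistent states and reputation}\label{sec:main}

\subsection{Undetectable deviations}

Fix $s$ with support $\Gamma$. An \emph{$n$-period imitation} consists of two initial distributions $\pi,\nu\in\Delta(\Theta)$, a rule $\sigma$ that maps the public history and the current state to $\Delta(A)$, and a rule $\beta$ that maps the public history to $\Delta(B)$. We require that $(\nu,\sigma,\beta)$ and $(\pi,s,\beta)$ generate the same distribution of $n$ outcomes, and that $\beta$ take values in $\cB$ at the histories reached. For $\kappa>0$, let
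\begin{equation}\label{eq:Phi}
\Phi_n=\frac1n\E^{\nu,\sigma,\beta}\sum_{t<n}\Big[u(\theta_t,a_t,b_t)+\kappa\one\{(\theta_t,a_t)\notin\Gamma\}\Big]-\frac1n\E^{\pi,s,\beta}\sum_{t<n}u(\theta_t,a_t,b_t).
\end{equation}
We regard $\Gamma$ as a bipartite graph on states and actions.

\begin{definition}
The strategy $s$ is \emph{confound-defeating} if $\Gamma$ is acyclic and, for some $\kappa>0$, the supremum of $\Phi_n$ over $n$-period imitations has limit superior at most zero as $n\to\infty$.
\end{definition}

In words, an imitator loses in proportion to the frequency with which she leaves $\Gamma$. With independent states this is equivalent to the static condition (Proposition \ref{prop:small}). Theorem \ref{thm:sharp} gives a finite test that works for all chains.

\subsection{Exceptional strategies}

Let $\Gamma$ be acyclic. Let $Z$ be the space of arrays that vanish off $\Gamma$ and have zero action marginal. An element of $Z$ is determined by its state marginal, since the support of a nonzero array with two zero marginals contains a cycle. Let $D$ be the space of these state marginals, and let $L:D\to Z$ be the inverse map. Extend $L$ linearly to $\mathbb R^\Theta$ in any way, and put
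\[
M_yd=N_y(Ld),\qquad M_w=M_{y_n}\circ\cdots\circ M_{y_1}.
\]
If the rational type's state distribution differs from the commitment type's by $d$, then $Ld$ is the only adjustment within $\Gamma$ that matches the distribution of actions. The vector $M_yd$ is the gap in the next period, multiplied by the probability of $y$.

\begin{definition}
A strategy $s$ with acyclic support is \emph{exceptional} if there is a vector $d$ such that
\begin{equation}\label{eq:exc}
M_wd\in D\ \text{ and }\ \|M_wd\|\le Q_s(w)\ \text{ for all words $w$ of length $\ge0$},\qquad \limsup_{n\to\infty}\sum_{|w|=n}\|M_wd\|>0.
\end{equation}
The set of exceptional strategies is denoted by $\cE$.
\end{definition}

The set $\cE$ depends only on $P$ and $\rho$. In our example, $d=(\frac12,0,-\frac12)$ gives $M_0d=d/2$ and $M_1d=-d/2$, so $s$ is exceptional.

\begin{theorem}\label{thm:main}
For every irreducible aperiodic $P$ and every $\rho$, the set $\cE$ is finite, and at most $|\Theta|-1$ of its members share a support. For all payoffs and priors, every distinguishable, confound-defeating commitment type outside $\cE$ is secured.
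\end{theorem}
\begin{proof}See \ref{app:main}.\end{proof}

The reason for finiteness is that the maps $M_y$ depend on the support of $s$, but not on its mixing probabilities. A lasting gap must be carried by the records that are typical for $s$. Two strategies with the same acyclic support have different typical records. Their gaps must therefore be linearly independent, and there is room for only $|\Theta|-1$ of them.

\begin{proposition}\label{prop:none}
A strategy $s$ with acyclic support is not exceptional in each of the following cases:
\begin{enumerate}
\item[(a)] $s$ is pure and $\tau(P)<1$, as holds when $P$ is strictly positive;
\item[(b)] $\tau(P)<1/(|\Theta|-1)$, as holds whenever there are two states;
\item[(c)] $s$ is monotone, and the rows of $P$ increase with the state in the sense of first-order stochastic dominance.
\end{enumerate}
\end{proposition}
\begin{proof}See \ref{app:none}.\end{proof}

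Our example has three states and $\tau(P)=1/2$, so the inequality in (b) cannot be made weak.

\subsection{Payoffs that work for every chain}

We say that $u$ has a \emph{common potential} on $\Gamma$ if
\begin{equation}\label{eq:pot}
u(\theta,a,b)=\varphi(\theta)+\psi(a,b)-c(\theta,a,b),\qquad c\ge0,\qquad c=0\text{ on }\Gamma\times B.
\end{equation}
The potential is \emph{strict} if $c>0$ off $\Gamma\times B$. Static transport duality allows $\varphi$ to vary with the opponent's action, whereas \eqref{eq:pot} does not. Whether it can be satisfied is a finite system of linear inequalities.

An \emph{extension} of $u$ is a game in which the opponent chooses $(b,x)$ from a finite set $B\times X$, the long-run player receives $u(\theta,a,b)+g(x)$, and the opponent's payoff is arbitrary. The added term does not affect any transport problem.

\begin{theorem}\label{thm:sharp}
Fix $u$ and $\rho$. Let $\Gamma$ be an acyclic support that involves at least two actions.
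\begin{enumerate}
\item[(i)] Suppose $u$ has a strict common potential on $\Gamma$. Then, for every $P$ and in every extension, all strategies with support $\Gamma$ are confound-defeating. Hence all but at most $|\Theta|-1$ of them are secured whenever they are distinguishable commitment types.
\item[(ii)] Suppose $u$ has no common potential on $\Gamma$. Then there are a strictly positive $P$ and a nonempty, relatively open set of strategies with support $\Gamma$ with the following property. For each $s$ in this set there is an extension in which every Nash equilibrium pays the rational type less than $V(s)-1$, provided that the total probability of commitment types is small enough and $\delta$ is close enough to one.
\end{enumerate}
\end{theorem}
\begin{proof}See \ref{app:sharp}.\end{proof}

Under \eqref{eq:pot}, an imitator cannot change the long-run average of $\varphi$, because the chain is exogenous. She cannot change that of $\psi$, because her record is unchanged. All that remains is the cost $c$. Without a common potential, she can profit from changing which states meet which responses, even if the static condition holds against every $\beta\in\Delta(B)$.

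\begin{corollary}\label{cor:sep}
Let $u=f(\theta,a)+g(a,b)$. For every $P$, each distinguishable commitment type that satisfies the static condition and lies outside the finite set $\cE$ is secured.
\end{corollary}
\begin{proof}See \ref{app:sharp}.\end{proof}

\section{Discussion and extensions}\label{sec:ext}

\subsection{Weak persistence}

For general payoffs, the theorem of Luo and Wolitzky survives a small amount of persistence.

\begin{proposition}\label{prop:small}
Let $P_0$ have identical, strictly positive rows. Under $P_0$, a strategy is confound-defeating if and only if it satisfies the static condition. In that case it is confound-defeating and not exceptional under every $P$ close enough to $P_0$.
\end{proposition}
\begin{proof}See \ref{app:small}.\end{proof}

\subsection{Dynamic persuasion}\label{sec:persuasion}

Let the long-run player be a sender. Each receiver sees past and current messages and chooses a response $j$ from a finite set. He obtains $v(\theta,j)$ and she obtains $g(j)$. A \emph{policy} draws a message from a finite set as a function of past messages and the current state. Let $V_n$ be the supremum of her average payoff over $n$ periods when she can commit to a policy and ties are broken against her. Put $V^*=\limsup_nV_n$.

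Now remove commitment. Besides $\theta_t$, the sender privately observes a payoff-irrelevant variable $\xi_t$, drawn independently and uniformly from $\{1,\ldots,N\}$. A message is a nonempty subset of $\Theta\times\{1,\ldots,N\}$, and it costs her $c>0$ if it does not contain $(\theta_t,\xi_t)$. This uses the familiar representation of signals as partitions \citep{GK}. There is one commitment type, whose strategy may depend on past messages.

\begin{proposition}\label{prop:persuasion}
For every irreducible aperiodic $P$ and every $\eta>0$, there are $N$ and a commitment type such that $\liminf_{\delta\to1}\underline U(\delta)\ge V^*-\eta$ for every $c>0$ and every positive prior probability of that type.
\end{proposition}
\begin{proof}See \ref{app:persuasion}.\end{proof}

\subsection{Robustness and limitations}

Three limits of the analysis should be noted. First, the state is exogenous and the distribution of $y$ does not depend on $b$. \citet{LW} also allow opponents to influence these, and we do not extend that part of their model. Second, Theorem \ref{thm:sharp} is silent on the boundary case in which a common potential exists but no strict one does. Third, for a given chain and given payoffs, the conditions of Theorem \ref{thm:main} are sufficient, and we do not claim that they are necessary. Propositions \ref{prop:incentives} and \ref{prop:beliefs} show, however, that neither the confound-defeating property nor the exclusion of $\cE$ can be dropped.

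\section{Conclusion}\label{sec:concl}

A reputation for conditional behavior can be built when the hidden conditions are persistent. Persistence adds one substantive requirement: the player must not gain from misleading her opponents about future states. A potential that is independent of their actions rules out such gains for every chain. The other obstacle, a permanent and undetectable gap in beliefs, does occur, but only at finitely many strategies.

\appendix
\section{Proofs}

\subsection{Proofs of Propositions \ref{prop:incentives} and \ref{prop:beliefs}}\label{app:examples}

\begin{proof}[Proof of Proposition \ref{prop:incentives}]
Under $s$, the opponent's best reply is the last report, so $V(s)=q$. Let the rational type play $a_t=1-\theta_t$. Let the opponents play $b_0=0$ and $b_t=1-a_{t-1}$. By the symmetry of the chain, both types generate the same distribution of reports, so the posterior on $s$ remains $\mu(s)<1/2$. The opponents are therefore best replying. The report $a_t$ affects only the current cost and $b_{t+1}$. A true report saves $c$ and loses $\delta(2q-1)$, which is unprofitable for large $\delta$. From date 1 on, the expected stage payoff is $q-c$.
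\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:beliefs}]
Every belief about the current state has the form $\pi^x=(\frac13+x,\frac13,\frac13-x)$. Under $s$, let $x_a$ be the next value of $x$ after action $a$. Bayes' rule gives $(\frac12+x)x_0=x/6$ and $(\frac12-x)x_1=-x/6$. So the filter divides the expectation of $|x|$ by three, and its only invariant distribution is the point mass at $\pi^0$. There the opponent strictly prefers $b=0$, and $V(s)=1$.

At date 0, let the rational type play $0$ if and only if $\theta=1$. Conditional on her type, the next belief has $x=1/6$ after action $0$ and $x=-1/12$ after action $1$. Thereafter, at conditional belief $\pi^x$, she plays $0$ in state 1, plays $1$ in state 3, and plays $0$ with probability $\frac12-3x$ in state 2. Each action then has probability $1/2$. The posteriors on the current state are $(\frac23+2x,\frac13-2x,0)$ after $0$ and $(0,\frac13+2x,\frac23-2x)$ after $1$. Multiplying by $P$ gives $\pi^x$ and $\pi^{-x}$. Thus $|x|$ stays constant.

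After date 0, the posterior on the rational type is at least $2/5$ if $a_0=0$ and at least $4/7$ if $a_0=1$, and it never changes again. The opponents' overall belief is then $\pi^{\bar x}$ with $|\bar x|\ge1/21$. Since $2/21>1/20$, they bet after every nonempty history. The rational type pays no cost and cannot stop the betting, so she is best replying. She earns 1 at date 0 and 0 afterwards.
\end{proof}

\subsection{Notation and two lemmas}\label{app:lemmas}

Take any sequence of equilibria with $\delta\to1$. All limits are along this sequence, and $C$ denotes constants that do not depend on $\delta$ or on the equilibrium.

Let $Q$ and $R$ be the laws of play given type $s$ and given the rational type, and let $\mathbb P$ be the unconditional law. Let $\gamma^Q_h$, $\gamma^R_h$ and $\bar\gamma_h$ be the corresponding conditional distributions of the current $(\theta,a)$ at the public history $h$. Denote their state marginals by $\pi_h$, $\nu_h$ and $\bar\nu_h$, so that $\gamma^Q_h=\pi_h\otimes s$. At null histories, choose $\pi_h$ and $\gamma_h^R$ arbitrarily and define conditional probabilities from them. Let $\beta_h$ be the opponent's mixed action. Put
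\begin{gather*}
e_h=\gamma_h^R-\gamma_h^Q,\qquad d_h=\nu_h-\pi_h,\qquad \ell(h)=\gamma_h^R(\Gamma^c),\\
G(h)=e_h\cdot u_{\beta_h},\qquad \varepsilon(h)=\sum_o|Q(o|h)-R(o|h)|.
\end{gather*}

Given $h$ and $y$, the signal $z$ has a distribution $\zeta_h(z|y)$ that does not depend on the type, the state or $a$. Hence $\varepsilon(h)$ is the distance between the two distributions of $y$. By linear independence, the action marginal of $e_h$ has norm at most $C\varepsilon(h)$. If $Q(h)R(h)>0$, then Bayes' rule gives, for $o=(y,z)$,
\begin{equation}\label{eq:bayes}
Q(o|h)\pi_{ho}=\zeta_h(z|y)N_y\gamma^Q_h,\qquad
Q(o|h)d_{ho}=\zeta_h(z|y)N_ye_h+\big(Q(o|h)-R(o|h)\big)\nu_{ho}.
\end{equation}
We also use $\sum_y\|N_ye\|\le\sum_a\|e(\cdot,a)P\|\le\|e\|$. This gives
\begin{equation}\label{eq:contract}
\sum_y\|N_ye\|\le\tau(P)\|e\|\quad\text{if $e$ has zero action marginal.}
\end{equation}

Let $m(h)=\sqrt{Q(h)R(h)}$. For a bounded function $f$ of histories, define
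\[
\av f=(1-\delta)\sum_h\delta^{|h|}m(h)f(h),\qquad [f]=(1-\delta)\sum_h\delta^{|h|}Q(h)f(h).
\]
Let $(E^Qf)(h)=\sum_oQ(o|h)f(ho)$, and define $E^R$ likewise. By Cauchy--Schwarz, $\av f^2\le[f^2]$.

\begin{lemma}\label{lem:overlap}
We have $\av\varepsilon\le\sqrt{8(1-\delta)}$. If $|f|\le1$, then $\av{E^Qf}$ and $\av{E^Rf}$ differ from $\av f$ by at most $\av\varepsilon+2(1-\delta)$.
\end{lemma}

\begin{proof}
Let $H(h)=\sum_o\sqrt{Q(o|h)R(o|h)}$. Cauchy--Schwarz gives $\varepsilon^2\le(2-2H)(2+2H)\le8(1-H)$. Moreover,
\[
\sum_{|h|=t}m(h)\big(1-H(h)\big)=\sum_{|h|=t}m(h)-\sum_{|h|=t+1}m(h).
\]
Summing over $t$ yields $\sum_hm(h)\varepsilon(h)^2\le8$, so $\av\varepsilon^2\le\av{\varepsilon^2}\le8(1-\delta)$.

Next, let $S=(1-\delta)\sum_h\delta^{|h|}\sum_om(ho)f(ho)$. The geometric mean of two numbers lies between them, so $\av{E^Qf}$ and $\av{E^Rf}$ are within $\av\varepsilon$ of $S$. Finally, $|S|\le1$ and $\delta S=\av f-(1-\delta)f(\emptyset)$, so $|S-\av f|\le2(1-\delta)$.
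\end{proof}

\begin{lemma}\label{lem:IC}
We have $\liminf\av G\ge0$.
\end{lemma}

\begin{proof}
Let $U(h,\theta)$ be the maximal expected discounted sum of $u$ against the opponents' strategy, starting from $h$ with current state $\theta$. It is not normalized by $1-\delta$.

A player in state $\theta$ can simulate a chain that starts at $\theta'$, moves independently until it meets the true chain, and coincides with it afterwards. She can then follow an optimal strategy for the simulated chain. The expected meeting time is finite because $P$ is irreducible and aperiodic. Hence $|U(h,\theta)-U(h,\theta')|\le C$. Fix a state $\theta^\circ$, and put $\widetilde U(h,\theta)=U(h,\theta)-U(h,\theta^\circ)$. With $\theta'$ denoting the next state, define
\[
k_h(\theta,a)=\widetilde U(h,\theta)-u(\theta,a,\beta_h)-\delta\E\big[\widetilde U(ho,\theta')\,\big|\,h,\theta,a\big].
\]
This function is uniformly bounded.

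The same expression with $U$ in place of $\widetilde U$ is nonnegative, by the Bellman equation. If $R(h)>0$, it vanishes on the support of $\gamma_h^R$, because the rational type is best replying. The two expressions differ by a function of $(h,a)$ alone, since the law of $o$ given $(h,a)$ does not depend on $\theta$. Therefore $k_h(\theta,a)\ge\underline k_h(a):=\min_{\tilde\theta}k_h(\tilde\theta,a)$ holds with equality on the support of $\gamma_h^R$. It follows that
\[
e_h\cdot k_h\le\sum_{\theta,a}e_h(\theta,a)\underline k_h(a)\le C\varepsilon(h).
\]
Let $f^R(h)=\nu_h\cdot\widetilde U(h,\cdot)$ and $f^Q(h)=\pi_h\cdot\widetilde U(h,\cdot)$. When $m(h)>0$,
\[
e_h\cdot k_h=(f^R-\delta E^Rf^R)(h)-(f^Q-\delta E^Qf^Q)(h)-G(h).
\]
Apply $\av\cdot$ and use Lemma \ref{lem:overlap}.
\end{proof}

Neither lemma uses the stationarity of the commitment strategy.

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

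\emph{Step 1: $\cE$ is finite.} Under any strategy $s$, the frequency of each word $w$ converges almost surely to $Q_s(w)$, by the ergodic theorem for finite chains. Hence
\begin{equation}\label{eq:sing}
Q_s\ne Q_{s'}\quad\Longrightarrow\quad\sum_{|w|=n}\min\{Q_s(w),Q_{s'}(w)\}\to0.
\end{equation}
Let $s\ne s'$ have the same acyclic support. The array $p\otimes s-p\otimes s'$ is nonzero, vanishes off that support, and has zero state marginal. Its action marginal is therefore nonzero, and so $Q_s\ne Q_{s'}$.

Now let $s_1,\ldots,s_k$ be distinct exceptional strategies with a common support. They share $D$ and the maps $M_y$. Let $d_1,\ldots,d_k\in D$ be vectors as in \eqref{eq:exc}. If $d_i$ were a linear combination of the others, then
\[
\|M_wd_i\|\le C\sum_{j\ne i}\min\{Q_{s_i}(w),Q_{s_j}(w)\}\quad\text{for all }w.
\]
By \eqref{eq:sing}, this contradicts the last part of \eqref{eq:exc}. So the $d_i$ are linearly independent. Vectors in $D$ sum to zero, so $k\le|\Theta|-1$. There are finitely many supports.

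\medskip
For the remaining steps, let $s\notin\cE$ be a distinguishable, confound-defeating commitment type.

\medskip
\emph{Step 2: $\av\ell\to0$.} The first assertion of Lemma \ref{lem:overlap} holds for any two laws. Apply it to $Q$ and $\mathbb P$, noting that $\sqrt{Q(h)\mathbb P(h)}\ge\sqrt{\mu(s)}\,Q(h)$. It shows that the distance between the action marginals of $\bar\gamma_h$ and $\gamma_h^Q$ tends to zero in $[\cdot]$-average. If $Q(h)>0$, then $\bar\nu_h$ and $\pi_h$ lie in $\Delta(\Theta)P$, and $\beta_h$ is a best reply to $\bar\gamma_h$. Since the best-reply correspondence has a compact graph, $[\dist(\beta_h,\cB)]\to0$. Hence $\av{\dist(\beta_h,\cB)}\to0$.

Fix $\eta>0$, and choose $n$ so that $\Phi_n\le\eta$ for all $n$-period imitations. For an arbitrary $n$-period tuple $(\pi,\nu,\sigma,\beta)$, define $\Phi_n$ by \eqref{eq:Phi}. Let $\Delta_n$ be the distance between the two distributions of $n$ outcomes, plus $\E^{\pi,s,\beta}\sum_{t<n}\dist(\beta_t,\cB)$. Both functions are continuous on the compact set of tuples, and $\Delta_n$ vanishes exactly at the imitations. So for some finite $K$,
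\begin{equation}\label{eq:penalty}
\Phi_n\le2\eta+K\Delta_n\quad\text{for all tuples.}
\end{equation}

For $h$ with $m(h)>0$, consider the tuple formed by $\pi_h$, $\nu_h$, the opponents' continuation strategy, and the following rule $\sigma$: after $h'$, in state $\theta$, play according to $\gamma^R_{hh'}(\cdot|\theta)$. By induction on the date, this tuple reproduces the conditional law under $R$ of the public history, the current state and the current action. Therefore
\[
\Phi_n(h)=\frac1n\sum_{j<n}\Big\{(E^R)^j\big(\gamma^R\cdot u_\beta+\kappa\ell\big)-(E^Q)^j\big(\gamma^Q\cdot u_\beta\big)\Big\}(h).
\]
Replacing one transition at a time also gives
\[
\Delta_n(h)\le\sum_{j<n}(E^Q)^j\big(\varepsilon+\dist(\beta,\cB)\big)(h).
\]
By Lemma \ref{lem:overlap}, $\av{\Phi_n}=\av{G+\kappa\ell}+o(1)$ and $\av{\Delta_n}\to0$. Thus \eqref{eq:penalty} yields $\limsup\av{G+\kappa\ell}\le2\eta$. Since $\eta$ is arbitrary, Lemma \ref{lem:IC} gives $\av\ell\to0$.

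\medskip
\emph{Step 3: $\av{\|e\|}\to0$.} For an array $e$ with state marginal $d$, the seminorm $\|e-Ld\|+\dist(d,D)$ vanishes on $Z$. It is therefore bounded by a constant times the sum of two norms: that of $e$ off $\Gamma$, and that of its action marginal. Hence
\begin{equation}\label{eq:lin}
\|e_h-Ld_h\|+\dist(d_h,D)\le C\big(\ell(h)+\varepsilon(h)\big).
\end{equation}

Let $\mathcal F$ be the class of Lipschitz functions on $\mathbb R^\Theta\times\mathbb R^\Theta$ that are positively homogeneous of degree one. The operator
\[
(\cT F)(\pi,d)=\sum_yF(T_y\pi,M_yd)
\]
maps $\mathcal F$ into itself. For $F\in\mathcal F$ and $m(h)>0$, homogeneity, \eqref{eq:bayes} and \eqref{eq:lin} give
\[
\Big|\sum_oQ(o|h)F(\pi_{ho},d_{ho})-(\cT F)(\pi_h,d_h)\Big|\le C_F\big(\ell(h)+\varepsilon(h)\big).
\]
The functionals $F\mapsto\av{F(\pi_h,d_h)}$ are measures of mass at most one on the compact set $\Delta(\Theta)\times\{\|d\|\le2\}$. Let $\lambda$ be any weak limit point. By Lemma \ref{lem:overlap} and Step 2,
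\begin{equation}\label{eq:inv}
\int\cT^nF\,d\lambda=\int F\,d\lambda\qquad\text{for all }F\in\mathcal F\text{ and }n\ge0.
\end{equation}

First take $F=\max\{\|d\|-2\|\pi\|,0\}+\dist(d,D)$. Its integral is zero by \eqref{eq:lin}. So for $\lambda$-almost every $(\pi,d)$ and every word $w$,
\[
M_wd\in D,\qquad\|M_wd\|\le2\|T_w\pi\|\le\frac{2Q_s(w)}{\min_\theta p(\theta)}.
\]
A positive multiple of $d$ thus satisfies the first two conditions in \eqref{eq:exc}. Since $s\notin\cE$, the sums $\sum_{|w|=n}\|M_wd\|$ tend to zero. They are also bounded by 2.

Now take $F=\|d\|$ in \eqref{eq:inv} and let $n\to\infty$. Dominated convergence gives $\int\|d\|\,d\lambda=0$. Hence $\av{\|d\|}\to0$, and \eqref{eq:lin} gives $\av{\|e\|}\to0$.

\medskip
\emph{Step 4: the opponents' beliefs.} Write $\mu(\mathrm r|h)$ for the posterior on the rational type. Then
\[
\|\bar\gamma_h-\gamma_h^Q\|\le\mu(\mathrm r|h)\|e_h\|+2\sum_{s'\ne s}\mu(s'|h).
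\]
Since $\mathbb P(h)\ge\mu(s)Q(h)+\mu(\mathrm r)R(h)\ge2\sqrt{\mu(s)\mu(\mathrm r)}\,m(h)$, we have
\begin{equation}\label{eq:post}
Q(h)\mu(\mathrm r|h)\le m(h)/\sqrt{\mu(s)}.
\end{equation}
By Step 3, the first term tends to zero in $[\cdot]$-average. For another commitment type $s'$, the factors $\zeta$ are the same as under $s$. Summing them out gives
\[
\sum_{|h|=t}Q(h)\mu(s'|h)\le\frac1{\mu(s)}\sum_{|w|=t}\min\{Q_s(w),\mu(s')Q_{s'}(w)\}.
\]
The right side does not depend on the equilibrium, is at most $\mu(s')/\mu(s)$, and tends to zero by \eqref{eq:sing}. Summing over $s'$ by dominated convergence, we obtain $[\|\bar\gamma-\gamma^Q\|]\to0$.

\medskip
\emph{Step 5: payoffs.} The rational type can play $s$ forever, so her payoff is at least $[\gamma^Q\cdot u_\beta]$. Take a weak limit point of the distributions of $(\pi_h,\beta_h)$ under $[\cdot]$. Under $Q$, the belief $\pi_h$ follows the filter. The filter's transition operator preserves continuous functions, and $|[E^Qf]-[f]|\le2(1-\delta)\sup|f|$. So the limiting distribution of $\pi$ is invariant for the filter.

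The opponent's loss from playing $\beta_h$ against $\pi_h\otimes s$ is a continuous function of $(\pi_h,\beta_h)$, and is at most $C\|\bar\gamma_h-\gamma_h^Q\|$. By Step 4, in the limit $\beta$ is almost surely a best reply to $\pi\otimes s$. Every limit point of $[\gamma^Q\cdot u_\beta]$ is therefore at least $V(s)$. \qed

\subsection{Proof of Proposition \ref{prop:none}}\label{app:none}

Any $d\in D$ sums to zero on each connected component of $\Gamma$. It is therefore a sum of terms $c_i(\one_{\theta_i}-\one_{\theta_i'})$, where $\theta_i$ and $\theta'_i$ lie in the same component, $c_i>0$ and $2\sum c_i=\|d\|$. The array $L(\one_\theta-\one_{\theta'})$ alternates between $1$ and $-1$ along the path from $\theta$ to $\theta'$. This path has at most $2(|\Theta|-1)$ edges, and has two edges if $s$ is pure. So $\|Ld\|\le(|\Theta|-1)\|d\|$ in general, and $\|Ld\|\le\|d\|$ for pure $s$. In cases (a) and (b), \eqref{eq:contract} then gives $\sum_y\|M_yd\|\le r\|d\|$ on $D$, for some $r<1$. Iterating rules out \eqref{eq:exc}.

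For (c), label the states $1,\ldots,|\Theta|$. The vectors $g_k=\one_{k+1}-\one_k$ form a basis of the zero-sum vectors. If states $k$ and $k+1$ share an action $a_k$, then $g_k\in D$, and $Lg_k$ is the array with column $g_k$ at $a_k$ and zeros elsewhere. If they do not, monotonicity implies that the states up to $k$ and the states above $k$ use disjoint sets of actions. In that case $g_k$ has coefficient zero in every $d\in D$. Choose any $a_k$ and define $Lg_k$ by the same formula. This only fixes the extension of $L$, which does not matter in \eqref{eq:exc}.

Now $M_yg_k=\rho(y|a_k)\,g_kP$. By stochastic dominance, $g_kP$ has nonnegative coordinates in the basis. So the $M_y$ are nonnegative matrices in this basis, and their sum is the action of $P$. With $\|\cdot\|_*$ the $\ell^1$ norm of the coordinates,
\[
\sum_{|w|=n}\|M_wg_k\|_*=\|g_kP^n\|_*\to0.
\]
This again rules out \eqref{eq:exc}. \qed

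\subsection{Proofs of Theorem \ref{thm:sharp} and Corollary \ref{cor:sep}}\label{app:sharp}

\begin{proof}[Proof of part (i)]
In an extension, absorb $g(x)$ into $\psi$. Choose $\kappa>0$ no larger than the values of $c$ off $\Gamma\times B$. In an imitation, the two distributions of the signal agree at each history reached, and hence so do the two distributions of the action. So $\E\psi(a_t,b_t)$ is the same under both plays. The two values of $\E\varphi(\theta_t)$ differ by $(\nu-\pi)P^t\varphi$, which decays geometrically. Thus $\Phi_n\le C/n$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sep}]
The static condition says that $p\otimes s$ uniquely maximizes $\gamma\cdot f$ given its marginals. The support is acyclic, since mass could be moved in either direction around a cycle. A solvable linear program has a primal and a dual solution such that each primal variable is positive exactly when its dual constraint is tight \citep{GT}. Hence there are $\varphi$ and $\psi_0$ with $f(\theta,a)\le\varphi(\theta)+\psi_0(a)$, with equality exactly on $\Gamma$. So $u$ has a strict common potential, and the argument for part (i) applies.
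\end{proof}

\begin{proof}[Proof of part (ii)]
Given $s$, $P$ and a map $b^*:\Theta\to B$, let $\chi^s$ be the law of $(\theta,a,b^*(\theta))$ when $(\theta,a)\sim p\otimes s$. Call $b^*$ \emph{$\iota$-predictable} if, for some $n$, a function of $(y_0,\ldots,y_{n-1})$ equals $b^*(\theta_n)$ with probability greater than $1-\iota$ under $s$.

\medskip
\emph{Step 1: an extension that enforces $s$.} Suppose $b^*$ is $\iota$-predictable. For $k\ge1$, let $X=\{0\}\cup(\{\pm1\}\times\Theta\times A)$ and $g(x)=k\one\{x=0\}$. The opponent receives $\one\{b=b^*(\theta)\}$. If $x=(j,\hat\theta,\hat a)$, he receives in addition
\[
j\,\one\{\theta=\hat\theta\}\big(\one\{a=\hat a\}-s(\hat a|\hat\theta)\big)-1/k.
\]
Against any $\pi\otimes s$ he strictly prefers $x=0$, so $V(s)\ge k-\bar u$ in this extension.

Suppose the conclusion of (ii) fails for $s$. Then for each $k$ there are a prior with commitment probability at most $1/k$, a discount factor $\delta\ge1-1/k$, and an equilibrium of the $k$th extension that pays at least $k-\bar u-1$. Let $\chi_k$ be the discounted distribution of $(\theta_t,a_t,b_t)$ under $R$, and let $\chi$ be a limit point. We claim that
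\begin{equation}\label{eq:chi}
\|\chi-\chi^s\|\le2\iota.
\end{equation}

The discounted probability that $x\ne0$ is at most $(2\bar u+1)/k$ under $R$. The laws $R$ and $\mathbb P$ differ by at most $1/k$ on any event. Wherever $x=0$ is optimal, $\|\bar\gamma_h-\bar\nu_h\otimes s\|\le|\Theta||A|/k$. So the discounted average of
\[
\epsilon_t=\E^{\mathbb P}\|\bar\gamma_{h_t}-\bar\nu_{h_t}\otimes s\|
\]
tends to zero. Since $\theta_t\sim p$, the marginal of $\chi$ on $\Theta\times A$ is $p\otimes s$.

By induction on $n$, the law of $(y_t,\ldots,y_{t+n-1},\theta_{t+n})$ under $\mathbb P$ is within $\sum_{j<n}\epsilon_{t+j}$ of its law under $s$. The opponent at date $t+n$ chooses $b$ to maximize the probability that $b=b^*(\theta)$, and the predictor is available to him. So he errs with probability at most $\iota+\sum_{j<n}\epsilon_{t+j}$. This gives $\chi(b\ne b^*(\theta))\le\iota$, which proves \eqref{eq:chi}.

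\medskip
\emph{Step 2: two deviations.} The rational type can apply her equilibrium strategy to any fictitious state process that has the same law as the true one and can be generated in real time. The two processes below leave the law of the actions and outcomes unchanged, and hence also the expectation of $g$.

If the fictitious process is an independent copy of the chain, her gain is $J_1(\chi_k)$, where
\[
J_1(\chi)=(\chi_\Theta\times\chi_{A\times B}-\chi)\cdot u
\]
and subscripts denote marginals. If $f$ is a permutation of $\Theta$ that preserves $P$, and the fictitious state is $f(\theta_t)$, her gain is $J_2(\chi_k)$, where
\[
J_2(\chi)=\sum\chi(\theta,a,b)\big[u(f^{-1}(\theta),a,b)-u(\theta,a,b)\big].
\]
Both functions are continuous, and an available deviation has nonpositive gain in equilibrium.

It therefore suffices to find $P>0$, $s$, $b^*$ and $\iota$ such that $b^*$ is $\iota$-predictable and one available gain is positive on the closed $2\iota$-ball around $\chi^s$. This contradicts \eqref{eq:chi}. Both requirements are open in $s$, which gives the open set in the statement.

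Call two states \emph{twins} if they have the same set of actions in $\Gamma$. By acyclicity, distinct twins have just one action each. States that are not twins generate different signal distributions under any $s$ with support $\Gamma$.

\medskip
\emph{Step 3: the case where twins rank responses differently.} Suppose there are twins $\theta^1\ne\theta^2$, with action $a$, and responses $b^1,b^2$ such that
\[
\Lambda=u(\theta^1,a,b^2)+u(\theta^2,a,b^1)-u(\theta^1,a,b^1)-u(\theta^2,a,b^2)>0.
\]
Let $\chi^\circ$ put mass $1/2$ on each of $(\theta^1,a,b^1)$ and $(\theta^2,a,b^2)$. Then $J_1(\chi^\circ)=\Lambda/4>0$. Fix any $s$ with support $\Gamma$. Let $b^*(\theta^2)=b^2$, and let $b^*=b^1$ elsewhere. Since $\Gamma$ involves two actions, some state $\theta^0$ is not a twin of $\theta^1$.

Define a matrix $P'$ as follows. State $\theta^2$ is absorbing. State $\theta^1$ moves to $\theta^0$ with probability $\iota$ and otherwise stays. Every other state moves to $\theta^1$. Let $P$ follow $P'$ with probability $1-\epsilon$, and otherwise draw the next state from a fixed positive distribution with mass $1/2$ on $\theta^2$.

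As $\epsilon\to0$, the stationary distribution tends to one with masses $\frac12$, $\frac1{2(1+\iota)}$ and $\frac\iota{2(1+\iota)}$ on $\theta^2$, $\theta^1$ and $\theta^0$. The two recurrent classes of $P'$ have different long-run signal frequencies. So under $P'$, started at this limit, a large number $n$ of signals predicts $b^*(\theta_n)$ with error below $\iota$. For that $n$, the same holds under $P$ when $\epsilon$ is small. Taking first $\iota$ and then $\epsilon$ small also brings $\chi^s$ arbitrarily close to $\chi^\circ$. This meets the requirements of Step 2.

\medskip
\emph{Step 4: the remaining case.} Now $u(\theta,a,b)-u(\theta',a,b)$ is independent of $b$ whenever $\theta,\theta'$ are twins with action $a$. Let
\[
W(\theta,\theta')=\max\big\{u(\theta,a,b)-u(\theta',a,b):\ (\theta',a)\in\Gamma,\ b\in B\big\}.
\]
Some cycle of states has positive total $W$-weight. Otherwise, as in \citet{Rochet}, let $\varphi(\theta)$ be the largest weight of a path starting at $\theta$, and let $\psi(a,b)=\max_\theta[u(\theta,a,b)-\varphi(\theta)]$. Since $\varphi(\theta)-\varphi(\theta')\ge W(\theta,\theta')$, this maximum is attained at every $\theta'$ with $(\theta',a)\in\Gamma$. That would be a common potential.

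Take a shortest positive cycle $\theta^1,\ldots,\theta^r$, with indices read modulo $r$. Its states are distinct. It enters each class of twins from outside at most once. Indeed, two entry points $\theta,\theta'$ of the same class would be nonadjacent on the cycle, and $W(\theta,\theta')+W(\theta',\theta)=0$. Adding these two edges would split the cycle into two shorter ones, one of them positive.

The response is irrelevant on edges between twins. We can therefore choose $a^*(\theta)$ with $(\theta,a^*(\theta))\in\Gamma$, and a map $b^*$ that is constant on each class of twins, such that $(a^*(\theta^{i+1}),b^*(\theta^{i+1}))$ attains $W(\theta^i,\theta^{i+1})$ for every $i$. Let $f(\theta^i)=\theta^{i+1}$, and let $f$ fix all other states. Let $\chi^\circ$ be the law of $(\theta,a^*(\theta),b^*(\theta))$ for uniform $\theta$. Then
\[
J_2(\chi^\circ)=\frac1{|\Theta|}\sum_iW(\theta^i,\theta^{i+1})>0.
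\]
Choose $s$ with support $\Gamma$ close to $a^*$, and choose $\iota$ small. Let $P$ keep the state with probability $1-\epsilon$ and otherwise redraw it uniformly. Every permutation preserves $P$. At $\epsilon=0$, with a uniform initial state, signal frequencies identify the class of twins, and hence $b^*$. So $b^*$ is $\iota$-predictable for small $\epsilon>0$. This again meets the requirements of Step 2.
\end{proof}

\subsection{Proof of Proposition \ref{prop:small}}\label{app:small}

Suppose $s$ is confound-defeating under $P_0$. Let $\gamma\ne p\otimes s$ have the same marginals as $p\otimes s$. By acyclicity, $\gamma(\Gamma^c)>0$. Repeating $\gamma$ against a fixed $\beta\in\cB$ is an imitation. Hence $(\gamma-p\otimes s)\cdot u_\beta\le-\kappa\gamma(\Gamma^c)<0$, which is the static condition.

Conversely, assume the static condition under $P_0$, and write $\cB_0$ for the corresponding set $\cB$. Let $\mathcal K$ be the closed cone of arrays that have zero action marginal and are nonnegative off $\Gamma$. Write $d(e)$ for the state marginal of $e$. The static condition says that $e\cdot u_\beta<0$ whenever $\beta\in\cB_0$, $e\in\mathcal K\setminus\{0\}$ and $d(e)=0$. In particular, $\Gamma$ is acyclic. By compactness of the unit sphere in $\mathcal K$, there are $\kappa>0$ and $C$ such that
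\[
e\cdot u_\beta+2\kappa\|e\|\le C\|d(e)\|
\]
for all $e\in\mathcal K$ and all $\beta$ in a neighborhood of $\cB_0$. The correspondence $P\mapsto\cB$ has a closed graph. So for $P$ near $P_0$, this neighborhood contains $\cB$, and also $C\tau(P)\le\kappa$.

Consider an imitation under such a $P$, and define $e_t,d_t,\ell_t$ at date $t$ as in \ref{app:lemmas}. Then $e_t\in\mathcal K$ and $\ell_t\le\|e_t\|$. By \eqref{eq:bayes} and \eqref{eq:contract}, $\E\|d_{t+1}\|\le\tau(P)\E\|e_t\|$. Therefore
\[
n\Phi_n\le\sum_{t<n}\E\big[C\|d_t\|-\kappa\|e_t\|\big]\le2C,
\]
and $s$ is confound-defeating. It is not exceptional by Proposition \ref{prop:none}(b). \qed

\subsection{Proof of Proposition \ref{prop:persuasion}}\label{app:persuasion}

\emph{The commitment type.} Fix a small $\iota>0$, and choose $k$ such that every row of $P^{k+1}$ is at least $(1-\iota)p$. Choose $n\ge(k+1)/\iota$ and an $n$-period policy whose average payoff is at least $V^*-\iota$.

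Play proceeds in blocks of length $K=1+k+n$. In the first period of a block, the sender discloses $(\theta,\xi)$. In the next $k$ periods she says nothing. The belief about the current state is then some $\pi\ge(1-\iota)p$. In state $\theta$ she starts the policy with probability $(1-\iota)p(\theta)/\pi(\theta)$. Otherwise she announces that she will be silent for the rest of the block. The policy is thus started with probability $1-\iota$, and conditional on this the state has distribution $p$. Whatever was disclosed, the block's average payoff under commitment is at least $V^*-C\iota$, where $C$ depends only on $g$.

With ties broken against the sender, this payoff is lower semicontinuous in the finitely many message probabilities. So for large $N$ we can round them to multiples of $1/N$ at a further loss of at most $\iota$. Using $\xi$ as the randomizing device turns the rule at each history into a partition of $\Theta\times\{1,\ldots,N\}$. The commitment type announces the cell that contains $(\theta,\xi)$. Silence is the partition with one cell. Choose $\iota$ so that the total loss is at most $\eta$.

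\medskip
\emph{Beliefs.} Apply Lemmas \ref{lem:overlap} and \ref{lem:IC} to the chain $(\theta_t,\xi_t)$, with $\ell(h)$ now the probability that the rational type lies. Apart from the lying cost, her payoff does not depend on the state. So $G\le C\varepsilon-c\ell$, and $\av\ell\to0$.

At a history with $m(h)>0$, the rational type sends a message outside the current partition with probability at most $\varepsilon(h)$. She therefore announces the true cell except with probability at most $\ell+\varepsilon$. Hence $\|e_h\|\le\|d_h\|+2(\ell+\varepsilon)$. At disclosure dates the cells are singletons, so $\|d_h\|\le3(\ell+\varepsilon)$.

At all dates, \eqref{eq:bayes} gives $E^Q\|d\|\le\|e\|+\varepsilon$. Put $f_j(h)=\|d_h\|\one\{|h|\equiv j\bmod K\}$. Then $\av{f_0}\to0$ and $E^Qf_{j+1}\le f_j+3(\ell+\varepsilon)$. Lemma \ref{lem:overlap} and induction on $j$ give $\av{f_j}\to0$ for every $j<K$. Thus $\av{\|e\|}\to0$, and \eqref{eq:post} gives $[\|\bar\gamma-\gamma^Q\|]\to0$.

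\medskip
\emph{Payoffs.} Because of the periodic disclosure, $\gamma_h^Q$ takes only finitely many values. Any best reply to a belief close enough to one of them is also a best reply to that value. So when the sender imitates the commitment type, the receivers best reply to the committed policy at a discounted fraction of dates that tends to one. She never pays the lying cost, and her limiting payoff is at least $V^*-\eta$. \qed

\end{document}
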